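\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}^{n}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\f}{\varphi}
\newcommand{\restrict}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tanm}{Tan}

\begin{document}
\title[A short proof for parabolic rectifiability]{A short proof of Mattila's characterization of parabolic rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mattila showed that $C^1$ graphs, Lipschitz graphs with small constants, approximate tangent planes and unique tangent measures all lead to the same notion of rectifiability in the parabolic space. We give a short proof of this theorem. It needs only the upper density theorem for Hausdorff measures and basic facts about Radon measures.
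\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

We work in $\Pn=\R^n\times\R$ with the distance $d(p,q)=\|p-q\|$, where
$$\|(x,t)\|=\sqrt{|x|^2+|t|},$$
and we write $\H^m$ for the Hausdorff measures of this distance. Our aim is a short proof of the following theorem of Mattila, \cite[Theorem 1.1]{Mat22}.

\begin{thm}\label{main}
Suppose that $1\le m\le n+1$ are integers and that $E\subset\Pn$ is an $\H^m$ measurable set of finite measure. Put $\mu=\H^m\restrict E$. These five conditions are equivalent:
\begin{itemize}
\item[(1)] $E$ is $C^1G$ $m$-rectifiable.
\item[(2)] $E$ is LG $m$-rectifiable.
\item[(3)] At $\mu$ almost every point, $E$ has an approximate tangent $m$-plane.
\item[(4)] At $\mu$ almost every point $a$, the set $\tanm(\mu,a)$ consists of the positive multiples of one $m$-flat measure.
\item[(5)] At $\mu$ almost every point, $\mu$ has a unique tangent measure.
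\end{itemize}
\end{thm}

All terms are defined below. Conditions (1) and (2) ask that almost all of $E$ lie on countably many graphs, which are of class $C^1$ in (1) and have Lipschitz constants as small as we please in (2). The planes in question are the linear subspaces invariant under the dilations $\delta_r(x,t)=(rx,r^2t)$, and a flat measure is a multiple of Lebesgue measure on such a plane. No lower density assumption is made.

The Euclidean theory is due to Besicovitch, Federer and Preiss, see \cite{Fed69}, \cite{Pre87} and \cite{Mat95}. There are analogues for Heisenberg groups in \cite{MSS10}, for horizontal sets in homogeneous groups in \cite{IMM20}, and for Carnot groups in \cite{AM22}. Deeper parabolic criteria, which need density assumptions, were found by Merlo, Mourgoglou and Puliatti \cite{MMP26}. For Theorem \ref{main} the recent survey \cite{Mat26} refers to the original proof, and I know of no other.

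That proof reaches (4) through the uniqueness of approximate tangent planes, the existence of densities, the uniformity of tangent measures and the uniqueness of uniformly distributed measures. It quotes $(5)\Rightarrow(4)$, and a convergence lemma needed for $(4)\Rightarrow(3)$, from \cite{Mat05}. It gets (1) by comparing graphs over different planes and passing through approximate differentiability. We shall need none of this. We prove
$$(2)\Rightarrow(5)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)\qquad\text{and}\qquad(2)\Rightarrow(1)\Rightarrow(3),$$
using throughout the magnifications $\mu_{a,r}$ of $\mu$ normalized by $r^{-m}$, whose limits are allowed to vanish. There are four points.

\emph{For $(2)\Rightarrow(5)$ the limit need not be identified.} On a graph with constant $L$ the measures $\mu_{a,r}$ oscillate by $O(L)$ as $r\to0$. As $L$ is arbitrary, they converge. The underlying near-isometry is used for densities in \cite[Theorem 4.9]{Mat22}.

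\emph{For $(5)\Rightarrow(4)$ one inequality is enough.} Among proportional limits there is a largest, and it dominates its own magnifications about all points of its support. This gives the linear structure, the invariance and the dimension together. The device of moving the centre of a blow-up is Preiss's \cite{Pre87}, and it was Mattila \cite{Mat05} who obtained subgroups from unique tangent measures. Because we want only an inequality, we can work with a countable family of closed sets and need no doubling property of $\mu$.

\emph{For $(3)\Rightarrow(2)$ the graph is built directly.} We repeatedly delete a cylinder around the largest pair of points that violates the Lipschitz condition. The estimate for one cylinder is the two cones argument of Besicovitch and Federer, see \cite[3.3.6]{Fed69}, \cite[Lemma 15.14]{Mat95} and \cite[Lemma 3.9]{Mat22}, and the greedy choice is the one familiar from Vitali's covering lemma. A planar statement close to our Lemma \ref{prune} is \cite[Lemma 4.18]{CDOV22}. The definition of $\H^m$ then finishes the argument, without purely unrectifiable sets.

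\emph{For $(2)\Rightarrow(1)$ we use (4).} If the magnified measures converge to a flat measure, the Lipschitz condition forces the magnified graphs to converge to its plane. Differentiability is also deduced from flat tangents in \cite{AM22} and \cite{MMP26}.

Section \ref{Preli} fixes the notation and lists the facts we take for granted. Section \ref{Lip} contains two lemmas on Lipschitz graphs. The equivalence of (2)--(5) is proved in Section \ref{Tan}, and (1) is added in Section \ref{Diff}. The example in Section \ref{Ex} explains a convention in the definition of $C^1$ graphs.

\section{Preliminaries}\label{Preli}

Closed and open balls are written $B(p,r)$ and $U(p,r)$, and $d(A)$ is the diameter of $A$. The measure $\H^m$ is defined by the sums $\sum_id(A_i)^m$, with no normalizing constant. The set $E$ and the Radon measure $\mu=\H^m\restrict E$ of Theorem \ref{main} are fixed until Section \ref{Ex}.

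Let $H=\R^n\times\{0\}$ and $T=\{0\}\times\R$. A \emph{homogeneous plane} is a set $V=W$ (horizontal) or $V=W+T$ (vertical), where $W$ is a linear subspace of $H$. Its \emph{homogeneous dimension} is $\dim W$ in the first case and $\dim W+2$ in the second. The planes of homogeneous dimension $m$ form a compact space $P(n,m)$, the union of at most two Grassmannians. The Euclidean orthogonal projections $P_V$ and $P_{V^\perp}$ commute with the dilations, and
$$\|p\|^2=\|P_Vp\|^2+\|P_{V^\perp}p\|^2,\qquad d(p,V)=\|P_{V^\perp}p\|.$$

In a plane of homogeneous dimension $k$, the Lebesgue measure of a ball of radius $r$ is proportional to $r^k$. Hence for $V\in P(n,m)$ the translation invariant measure $\H^m\restrict V$ is a positive multiple of Lebesgue measure on $V$, and
\begin{equation}\label{ball}
\H^m(V\cap B(v,r))=\H^m(V\cap U(v,r))=c_Vr^m\quad\text{for } v\in V,\ r>0.
\end{equation}
The constant $c_V$ takes at most two values, since rotations of $H$ are isometries. The positive multiples of $\H^m\restrict V$, $V\in P(n,m)$, are the \emph{$m$-flat} measures.

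We write $\nu(\f)=\int\f\,d\nu$, and weak convergence is tested with $\f\in C_c(\Pn)$. The topology of $\Pn$ is the Euclidean one. So we may use Lusin's theorem, the weak compactness of locally bounded sequences of measures, and the semicontinuity of mass on open and on compact sets. The only other result we quote is the upper density theorem, \cite[2.10.19]{Fed69}:

\begin{thm}\label{dens}
For an $\H^m$ measurable set $A$ of finite measure, the quantity $\limsup_{r\to0}r^{-m}\H^m(A\cap B(a,r))$ is positive and finite at $\H^m$ almost all $a\in A$, and zero at $\H^m$ almost all $a\notin A$.
\end{thm}

For $a\in\Pn$, $r>0$ and a Radon measure $\nu$, set
$$T_{a,r}(p)=\delta_{1/r}(p-a),\qquad \nu_{a,r}(A)=r^{-m}\nu(T_{a,r}^{-1}A).$$
A \emph{blow-up} at $a$ is a weak limit, possibly zero, of $\mu_{a,r_i}$ with $r_i\to0$. We call $a$ \emph{typical} if $0<\limsup_{r\to0}r^{-m}\mu(B(a,r))<\infty$. By Theorem \ref{dens}, $\mu$ almost all points are typical. At a typical point every sequence $r_i\to0$ has a subsequence along which $\mu_{a,r_i}$ converges, and some blow-up is non-zero.

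We call $a$ a \emph{density point} of $F$ if $\mu(B(a,r)\setminus F)=o(r^m)$ as $r\to0$. If $F$ is closed, $\mu$ almost all of its points are density points, by Theorem \ref{dens} applied to $E\setminus F$. We shall use this in particular for the sets
$$F(\f,\lambda,j)=\{a\in\Pn:\mu_{a,r}(\f)\le\lambda\ \text{for all}\ 0<r\le1/j\},$$
where $\f\in C_c(\Pn)$, $\lambda>0$ and $j=1,2,\dots$. They are closed because $\mu_{a,r}(\f)$ is continuous in $a$.

\begin{lm}\label{approx}
If $a$ is a density point of $F$, $r_i\to0$, $\mu_{a,r_i}\to\nu$ and $z\in\spt\nu$, then there are $z_i\in T_{a,r_i}F$ with $z_i\to z$.
\end{lm}

\begin{proof}
For an open ball $U$ centred at $z$ we have $\liminf_i\mu_{a,r_i}(U)\ge\nu(U)>0$, whereas $\mu_{a,r_i}(U\setminus T_{a,r_i}F)\to0$. So $U$ meets $T_{a,r_i}F$ for all large $i$.
\end{proof}

\section{Lipschitz graphs and steep pairs}\label{Lip}

\begin{df}
Let $V\in P(n,m)$. The graph of $g:A\to V^\perp$, $A\subset V$, is $G_g=\{v+g(v):v\in A\}$. It is an \emph{$(m,L)$-Lipschitz graph} over $V$ if $g$ is $L$-Lipschitz for $d$. We say that $E$ is \emph{LG $m$-rectifiable} if, for each $L>0$, countably many $(m,L)$-Lipschitz graphs cover $\H^m$ almost all of $E$.
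\end{df}

Thus a set $G$ is an $(m,L)$-Lipschitz graph over $V$ exactly when
\begin{equation}\label{graph}
\|P_{V^\perp}(p-q)\|\le L\|P_V(p-q)\|\quad\text{for } p,q\in G.
\end{equation}
This property passes to subsets, to the closure and to the images $T_{a,r}G$. By inner regularity, the graphs in the definition can therefore be taken to be compact subsets of $E$. Note also that \eqref{graph} gives
\begin{equation}\label{bilip}
\|P_V(p-q)\|\le\|p-q\|\le(1+L)\|P_V(p-q)\|\quad\text{for } p,q\in G.
\end{equation}

\begin{lm}\label{conv}
If $E$ is LG $m$-rectifiable, then for $\mu$ almost all $a$ the measures $\mu_{a,r}$ converge weakly, as $r\to0$, to a non-zero measure $\nu_a$.
\end{lm}

\begin{proof}
Let $G\subset E$ be a compact $(m,L)$-Lipschitz graph over $V$ with $L\le1$, and let $\pi=P_V$. Almost every $a\in G$ is a density point of $G$ and satisfies
\begin{equation}\label{base}
\H^m(V\cap B(\pi a,r)\setminus\pi G)=o(r^m).
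\end{equation}
The latter follows from Theorem \ref{dens}, applied to bounded parts of $V\setminus\pi G$, together with \eqref{bilip}. Fix such a point $a$ and put $G_r=T_{a,r}G$. For a Lipschitz function $\f$ supported in $B(0,R)$ we have, as $r\to0$,
\begin{align*}
\mu_{a,r}(\f)&=\int_{G_r}\f\,d\H^m+o(1)=\int_{G_r}\f\circ\pi\,d\H^m+O(L)+o(1)\\
&=\int_{\pi G_r}\f\,d\H^m+O(L)+o(1)=\int_V\f\,d\H^m+O(L)+o(1),
\end{align*}
where the constants in $O(L)$ depend only on $\f$, $m$ and $n$. The first step holds since $a$ is a density point of $G$, and the last by \eqref{base}. In the other two only the points $p\in G_r$ with $\|\pi p\|\le R$ matter, and these have measure at most $2^mc_VR^m$. They satisfy $\|p-\pi p\|\le LR$, as $0\in G_r$, which gives the second step. The third holds because, by \eqref{bilip}, $\pi$ multiplies the measure of each subset of $G_r$ by a factor between $(1+L)^{-m}$ and $1$.

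So the upper and lower limits of $\mu_{a,r}(\f)$ differ by $O(L)$. For $\mu$ almost all $a$ this is true for every $L=1,1/2,1/3,\dots$ and every $\f$ as above, and then $\mu_{a,r}(\f)$ converges. If $a$ is also typical, all blow-ups at $a$ coincide, and the lemma follows.
\end{proof}

The second lemma produces graphs.

\begin{lm}\label{prune}
Let $V\in P(n,m)$, $0<L\le1$ and
$$Z_V=\{p\in B(0,3):d(p,V)\ge L/2\}.$$
Let $K$ be compact, put $\rho=d(K)/L$, and suppose that $\mu_{a,r}(Z_V)\le\lambda$ for all $a\in K$ and $0<r\le\rho$. Then $K$ contains a compact $(m,L)$-Lipschitz graph $G$ with $\mu(K\setminus G)\le2\lambda(4\rho)^m$.
\end{lm}

\begin{proof}
Write $\pi=P_V$ and $\pi'=P_{V^\perp}$. Call a pair of distinct points $a,b$ \emph{steep} if $\|\pi'(a-b)\|\ge L\|\pi(a-b)\|$, and call the positive number $\|\pi'(a-b)\|/L$ its \emph{size}. Start with $K_1=K$. If the compact set $K_i$ contains no steep pair, stop. Otherwise choose in it a steep pair $a_i,b_i$ of the largest size $r_i$, note that $r_i\le\rho$, and set
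$$D_i=\{p\in K_i:\|\pi(p-a_i)\|<r_i\},\qquad K_{i+1}=K_i\setminus D_i.$$

Let $p\in D_i$. Then $\|\pi'(p-a_i)\|\le Lr_i$, or else $p,a_i$ would be a larger steep pair. So both $p$ and $b_i$ lie in $B(a_i,\sqrt2\,r_i)$, and $p$ is within $3r_i$ of both $a_i$ and $b_i$. Since $\|\pi'(a_i-b_i)\|=Lr_i$, we have $\|\pi'(p-c)\|\ge Lr_i/2$ for $c=a_i$ or for $c=b_i$, and for that choice $T_{c,r_i}(p)\in Z_V$. Hence
$$\mu(D_i)\le r_i^m\big(\mu_{a_i,r_i}(Z_V)+\mu_{b_i,r_i}(Z_V)\big)\le2\lambda r_i^m.$$

For $j>i$ we have $r_j\le r_i\le\|\pi(a_j-a_i)\|$. The balls $V\cap U(\pi a_i,r_i/2)$ are therefore disjoint. They lie in $B(\pi a_1,2\rho)$, so $\sum_ir_i^m\le(4\rho)^m$ by \eqref{ball}. Thus $G=\bigcap_iK_i$ satisfies the measure estimate. It contains no steep pair, because either the process stops or $r_i\to0$. So \eqref{graph} holds.
\end{proof}

\section{Tangent planes and tangent measures}\label{Tan}

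\begin{df}
For $V\in P(n,m)$ and $s>0$ let
$$X(a,V,s)=\{p:d(p-a,V)<s\|p-a\|\}.$$
We call $V$ an \emph{approximate tangent $m$-plane} of $E$ at $a$ if, for each $s>0$, $\mu(B(a,r)\setminus X(a,V,s))=o(r^m)$ as $r\to0$.
\end{df}

\begin{df}
The set $\tanm(\mu,a)$ of \emph{tangent measures} consists of the non-zero Radon measures that are weak limits of $c_i\mu_{a,r_i}$ with $c_i>0$ and $r_i\to0$. The tangent measure at $a$ is \emph{unique} if $\tanm(\mu,a)$ is the set of positive multiples of one measure.
\end{df}

In particular, every non-zero blow-up is a tangent measure.

\begin{lm}\label{flat}
At $\mu$ almost every point where the tangent measure is unique, it is $m$-flat.
\end{lm}

\begin{proof}
Fix a countable set $\Phi$ of non-negative functions in $C_c(\Pn)$ so rich that Radon measures satisfy $\sigma\le\tau$ whenever $\sigma(\f)\le\tau(\f)$ for all $\f\in\Phi$. Almost every point is typical and is a density point of each of the sets $F(\f,\lambda,j)$, with $\f\in\Phi$ and $\lambda$ rational, to which it belongs. Let $a$ be such a point, with a unique tangent measure.

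The blow-ups at $a$ are non-negative multiples of one measure. Take $\psi\in\Phi$ with positive integral against this measure. Choose $r_i\to0$ so that $\mu_{a,r_i}(\psi)$ tends to $\limsup_{r\to0}\mu_{a,r}(\psi)$ and $\mu_{a,r_i}$ converges, say to $\nu$. Then $\nu$ is the largest blow-up at $a$. Hence $\nu\ne0$ and
\begin{equation}\label{largest}
\limsup_{r\to0}\mu_{a,r}(\f)=\nu(\f)\quad\text{for }\f\in\Phi.
\end{equation}
With $S=\spt\nu$, we claim that
\begin{equation}\label{key}
\nu_{z,s}\le\nu\quad\text{for all } z\in S,\ s>0.
\end{equation}

Let $\f\in\Phi$ and let $\lambda>\nu(\f)$ be rational. By \eqref{largest}, $a$ belongs to some $F=F(\f,\lambda,j)$, and so it is a density point of $F$. Lemma \ref{approx} gives $b_i\in F$ with $z_i=T_{a,r_i}(b_i)\to z$. As $T_{b_i,sr_i}=T_{z_i,s}\circ T_{a,r_i}$, we have for large $i$
$$\lambda\ge\mu_{b_i,sr_i}(\f)=s^{-m}\mu_{a,r_i}(\f\circ T_{z_i,s}).$$
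The functions $\f\circ T_{z_i,s}$ are supported in a fixed compact set and converge uniformly to $\f\circ T_{z,s}$. So the right side tends to $\nu_{z,s}(\f)$, and \eqref{key} follows.

Taking supports in \eqref{key}, we get $\delta_{1/s}(y-z)\in S$ for $y,z\in S$ and $s>0$. So $S$ is an additive group invariant under the dilations. If it contains $(x,t)$, it contains $\delta_2(x,t)-2(x,t)=(0,2t)$, hence all real multiples of $(0,t)$, and hence all real multiples of $(x,0)$. Therefore $S$ is a homogeneous plane.

The inverse of $T_{z,s}$ is $T_{z',1/s}$ with $z'=-\delta_{1/s}z\in S$, so equality holds in \eqref{key}. For $s=1$ this says that $\nu$ is translation invariant on $S$, and so a multiple of Lebesgue measure on $S$. For $z=0$ it gives $\nu(B(0,s))=s^m\nu(B(0,1))$, whence $S\in P(n,m)$.
\end{proof}

\begin{proof}[Proof of the equivalence of (2), (3), (4) and (5)]
$(2)\Rightarrow(5)$: Let $\mu_{a,r}\to\nu_a\ne0$ as in Lemma \ref{conv}. The positive multiples of $\nu_a$ are tangent measures. Conversely, let $c_i\mu_{a,r_i}\to\tau\ne0$ with $r_i\to0$. Testing with some $\f$ for which $\nu_a(\f)>0$ shows that $(c_i)$ converges, so $\tau$ is a positive multiple of $\nu_a$.

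$(5)\Rightarrow(4)$: Apply Lemma \ref{flat}.

$(4)\Rightarrow(3)$: Let $a$ be a typical point whose tangent measures are multiples of $\H^m\restrict V$, and let $s>0$. The compact set $Y=B(0,1)\setminus X(0,V,s)$ meets $V$ only at $0$, so it is a null set for every blow-up at $a$. By weak compactness and semicontinuity,
$$r^{-m}\mu(B(a,r)\setminus X(a,V,s))=\mu_{a,r}(Y)\to0.$$

$(3)\Rightarrow(2)$: Fix $0<L\le1$. For each $V\in P(n,m)$ choose a non-negative $\f_V\in C_c(\Pn)$ which equals $1$ on the set $Z_V$ of Lemma \ref{prune} and whose support misses $V$. The planes that miss $\spt\f_V$ form an open neighbourhood of $V$, and finitely many of these neighbourhoods cover $P(n,m)$. Suppose that an approximate tangent plane $W$ at $a$ misses $\spt\f_V$. Then $\spt\f_V\subset B(0,R)\setminus X(0,W,s)$ for some $R,s>0$, so $a$ belongs to
$$A_V=\{a:\lim_{r\to0}\mu_{a,r}(\f_V)=0\}.$$
It is therefore enough to cover $\mu$ almost all of one set $A_V$ with countably many $(m,L)$-Lipschitz graphs.

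For each positive integer $j$, cover $E$ with closed sets $C_{j,1},C_{j,2},\dots$ such that $d(C_{j,i})\le L/j$ and $\sum_id(C_{j,i})^m\le\H^m(E)+1$. Apply Lemma \ref{prune} with $\lambda=1/k$ to each of the compact sets $C_{j,i}\cap F(\f_V,1/k,j)$, for $i,j,k\ge1$, and let $\Gamma$ be the union of the resulting graphs. Summing over $i$,
$$\mu(F(\f_V,1/k,j)\setminus\Gamma)\le(2/k)(4/L)^m(\H^m(E)+1).$$
For fixed $k$ the sets $F(\f_V,1/k,j)$ increase with $j$, and their union contains $A_V$. Letting $j\to\infty$ and then $k\to\infty$, we get $\mu(A_V\setminus\Gamma)=0$.
\end{proof}

\section{Differentiable graphs and the end of the proof}\label{Diff}

Let $V\in P(n,m)$. A linear map $\Lambda:V\to V^\perp$ is \emph{homogeneous} if it commutes with the dilations. Equivalently, $\Lambda(x,t)$ depends only on $x$ and belongs to $H$. The graph of such a map is a plane in $P(n,m)$.

\begin{df}\label{diffdf}
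A map $g:A\to V^\perp$, $A\subset V$, is \emph{parabolically differentiable} at $v\in A$, with differential $\Lambda_v$, if $\Lambda_v:V\to V^\perp$ is a homogeneous linear map and
$$\|g(w)-g(v)-\Lambda_v(w-v)\|=o(\|w-v\|)\quad\text{as } w\to v,\ w\in A.$$
If this holds at every $v\in A$ with $\Lambda_v$ continuous in $v$, then $G_g$ is an \emph{$m$-$C^1$ graph}. We say that $E$ is \emph{$C^1G$ $m$-rectifiable} if countably many such graphs cover $\H^m$ almost all of it.
\end{df}

That $\Lambda_v$ takes its values in $H$ is automatic for vertical $V$. For horizontal $V$ it is not written out in \cite[Definition 5.1]{Mat22}. But it is used in the proof of \cite[Lemma 5.4]{Mat22}, and Theorem \ref{main} would be false without it, see Example \ref{ex}.

\begin{lm}\label{diff}
Let $G=G_g$ be an $(m,L)$-Lipschitz graph over $V$ and let $a\in G$ be a density point of $G$. Suppose that, as $r\to0$, $\mu_{a,r}$ converges to an $m$-flat measure with support $W$. Then $W$ is the graph of a homogeneous linear map $\Lambda:V\to V^\perp$ with $\|\Lambda v\|\le L\|v\|$, and $g$ is parabolically differentiable at $P_Va$ with differential $\Lambda$.
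\end{lm}

\begin{proof}
Write $\pi=P_V$ and $\pi'=P_{V^\perp}$. The sets $T_{a,r}G$ contain $0$ and satisfy \eqref{graph}, so Lemma \ref{approx} gives $\|\pi'z\|\le L\|\pi z\|$ for $z\in W$. Thus $\pi$ is injective on $W$. It maps $W\cap H$ into $V\cap H$ and $W\cap T$ into $V\cap T$. The homogeneous dimensions agree, so $\pi W=V$. Hence $W$ is the graph of $\Lambda=\pi'\circ(\pi|W)^{-1}$, which has the stated properties.

Now let $p_i\in G\setminus\{a\}$ tend to $a$, and put $r_i=\|\pi(p_i-a)\|$ and $y_i=T_{a,r_i}(p_i)$. We must show that
$$r_i^{-1}\|g(\pi p_i)-g(\pi a)-\Lambda(\pi p_i-\pi a)\|=\|\pi'y_i-\Lambda\pi y_i\|$$
tends to $0$. As $\|\pi y_i\|=1$, we may pass to a subsequence and assume that $\pi y_i\to v$. By Lemma \ref{approx} there are $z_i\in T_{a,r_i}G$ tending to $v+\Lambda v\in W$. By \eqref{bilip},
$$\|y_i-z_i\|\le(1+L)\|\pi y_i-\pi z_i\|\to0.$$
So $y_i\to v+\Lambda v$, and $\pi'y_i-\Lambda\pi y_i\to0$.
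\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
$(2)\Rightarrow(1)$: By Lemma \ref{conv} and (4), $\mu_{a,r}$ converges to an $m$-flat measure $\nu_a$ for $\mu$ almost all $a$. The map $a\mapsto\nu_a$ is measurable, being the almost everywhere limit of the continuous maps $a\mapsto\mu_{a,1/j}$ into the separable metrizable space of Radon measures. By (2) and Lusin's theorem, almost all of $E$ is covered by countably many compact $(m,1)$-Lipschitz graphs $G$, on each of which $\nu_a$ is defined, flat and continuous in $a$.

Fix one of them, and let $G'$ be the set of those $a\in G$ that are density points of $G$. Then $\mu(G\setminus G')=0$. At each $a\in G'$, Lemma \ref{diff} gives a differential $\Lambda_a$ whose graph is $\spt\nu_a$, and these differentials are uniformly bounded. If $a_i\to a$ in $G'$ and $\Lambda_{a_i}\to\Lambda$, then $\nu_a=\lim_i\nu_{a_i}$ is carried by the graph of $\Lambda$, so $\Lambda=\Lambda_a$. Hence $\Lambda_a$ is continuous on $G'$, and $G'$ is an $m$-$C^1$ graph.

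$(1)\Rightarrow(3)$: Let $G=G_g$ be an $m$-$C^1$ graph. Almost every $a=v+g(v)\in G$ is a density point of $\overline G$. Fix such a point, and let $W\in P(n,m)$ be the graph of $\Lambda_v$. For $p=w+g(w)\in G$ we have $\|w-v\|\le\|p-a\|$, so
$$d(p-a,W)\le\|g(w)-g(v)-\Lambda_v(w-v)\|=o(\|p-a\|)\quad\text{as } p\to a.$$
Given $s>0$, the inequality $d(p-a,W)\le(s/2)\|p-a\|$ thus holds for all $p\in G$ near $a$, and by continuity for all $p\in\overline G$ near $a$. So for small $r$ the set $B(a,r)\setminus X(a,W,s)$ meets $\overline G$ only at $a$, and its $\mu$ measure is $o(r^m)$.
\end{proof}

\section{An example}\label{Ex}

If Definition \ref{diffdf} allowed differentials with a non-zero time component, then $(2)\Rightarrow(1)$ would of course remain true, but the converse would fail.

\begin{ex}\label{ex}
There is a compact set $E\subset\mathbb P^1$ with $0<\H^1(E)<\infty$ which lies on the graph of a linear map $H\to H^\perp$ and is not LG $1$-rectifiable.
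\end{ex}

\begin{proof}
Let $C\subset[0,1]$ be the Cantor set obtained by keeping the two outer quarters at each step. Its Euclidean $1/2$-dimensional Hausdorff measure is positive and finite. The set $E=\{(x,x):x\in C\}$ lies on the graph of $(x,0)\mapsto(0,x)$. The distance between its points $p=(x,x)$ and $q=(y,y)$ is comparable to $\sqrt{|x-y|}$, so $0<\H^1(E)<\infty$. The only plane in $P(1,1)$ is $H$, and
$$\|P_{H^\perp}(p-q)\|=\sqrt{|x-y|}\ge|x-y|=\|P_H(p-q)\|.$$
By \eqref{graph}, a $(1,1/2)$-Lipschitz graph contains at most one point of $E$.
\end{proof}

\end{document}
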